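\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[top=3cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}
\newcommand{\IPC}{\mathrm{IPC}}
\newcommand{\Up}{\mathrm{Up}}
\newcommand{\w}[1]{\widehat{#1}}
\newcommand{\p}{\overline{p}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}

\begin{document}
\title{The open mapping theorem for Esakia spaces by induction on types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of van Gool and Reggio's theorem that continuous p-morphisms between the duals of finitely presented Heyting algebras are open. We cut the domain into finitely many clopen pieces, indexed by types, and compute the image of each piece from the images of the pieces of larger type. No bounded bisimulations, finite approximations or limits are needed. The same recursion produces Pitts' uniform interpolants explicitly.
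\end{abstract}
\maketitle

This paper contains a new proof of the open mapping theorem of van Gool and Reggio \cite{vGR18} for finitely copresented Esakia spaces. The argument consists of a truth lemma and an induction over a finite poset, and it assumes only Esakia duality.

The theorem strengthens the uniform interpolation theorem for intuitionistic propositional logic ($\IPC$), which Pitts \cite{Pit92} obtained from a terminating sequent calculus. Semantic proofs of Pitts' result were found by Ghilardi and Zawadowski \cite{GZ95}, inspired by Shavrukov \cite{Sha93}, and by Visser \cite{Vis96}; see \cite{vG25} for a survey. These proofs, like the one in \cite{vGR18}, rest on a combinatorial expansion lemma (\cite[Lemma~4.2]{GZ95}, \cite[Lemma~5.1]{Vis96}, \cite[Lemma~10]{vGR18}). It says that the possibility of expanding a model by a new variable, with a prescribed finite theory, is invariant under bisimulations of sufficiently large finite depth. To obtain openness, \cite{vGR18} combines such a lemma with a reduction to free algebras, a description of the formulae of bounded implication degree, and a limit argument in an ultrametric.

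We use none of these steps. Instead of proving that the image of a clopen set is invariant under some bounded bisimulation, we write it down, using Boolean operations and down-closures. Our debts are as follows. The model built from pairs of a point and a type, under the product order, is the one used in \cite{Vis96} and adapted in \cite{vGR18}, and the semantic proofs above already exploit the finite height of the poset of types. Describing the realizable data as the largest set closed under witness conditions is the idea behind Pratt's type elimination \cite{Pra79} and the method of quasi-models (cf.\ \cite{BCI25}); it is also akin to the projection of automata in \cite{DH00}. What is new, as far as we know, is that in the present setting this largest set can be computed one type at a time by a closed expression, which makes the expansion lemma unnecessary.

Section~\ref{s:duality} collects the background. In Section~\ref{s:open} we state the theorem, recall how it gives uniform interpolation, and reduce it to a statement about types. That statement is proved in Section~\ref{s:quasi} from a truth lemma, whose proof occupies Section~\ref{s:truth}. Section~\ref{s:explicit}, which is not needed for the theorem, extracts the interpolants.

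\begin{notation}
For a subset $S$ of a poset, $\up S$ and $\dn S$ are the up-set and the down-set generated by $S$, and $S^c$ is the complement of $S$. We abbreviate $\up\{x\}$ to $\up x$. Products of posets, and their subsets, carry the componentwise order.
\end{notation}

\section{Esakia duality and finite presentations}\label{s:duality}
The up-sets of a poset $M$ form a Heyting algebra $\Up(M)$, in which $U\to V=(\dn(U\setminus V))^c$. A map $f\colon M\to N$ of posets is a \emph{p-morphism} if $f(\up x)=\up f(x)$ for all $x\in M$. In that case $f^{-1}\colon\Up(N)\to\Up(M)$ is a homomorphism of Heyting algebras.

The \emph{Esakia space} $X_A$ of a Heyting algebra $A$ is the set of its prime filters, ordered by inclusion, with the topology generated by the sets $\w a:=\{x\in X_A\mid a\in x\}$ and their complements. We need the following standard facts from Esakia duality \cite{Esa74}.
\begin{enumerate}[label=(E\arabic*)]
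\item\label{E1} The space $X_A$ is compact Hausdorff, and $\dn C$ is clopen for every clopen $C\subseteq X_A$.
\item\label{E2} The map $a\mapsto\w a$ is an embedding of Heyting algebras $A\to\Up(X_A)$, whose image consists of the clopen up-sets. In particular, if $a\to b\notin x$, then some $x'\geq x$ contains $a$ but not $b$.
\item\label{E3} The continuous p-morphisms $X_B\to X_A$ are exactly the maps $x\mapsto h^{-1}(x)$, for $h\colon A\to B$ a homomorphism.
\end{enumerate}

Write $F(\p)$ for the free Heyting algebra on a finite set of variables $\p$. A Heyting algebra $B$ is \emph{finitely presented} if it is isomorphic to the quotient of some $F(\p)$ by finitely many relations or, equivalently, by a single relation $\phi=\top$. The space $X_B$ is then called \emph{finitely copresented}.

It is convenient to take as relations a finite part of the operation tables of $B$, a device going back to Evans \cite{Eva51}. Let $\Sigma\subseteq B$ contain $0$ and $1$. A map $e$ from $\Sigma$ to a Heyting algebra $H$ is a \emph{partial homomorphism} if it preserves $0$ and $1$, and $e(a*b)=e(a)*e(b)$ whenever $*\in\{\wedge,\vee,\to\}$ and $a,b,a*b\in\Sigma$. We say that $\Sigma$ \emph{presents} $B$ if every partial homomorphism $\Sigma\to H$, for every $H$, extends to a homomorphism $B\to H$.

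\begin{lemma}\label{l:present}
If $B$ is finitely presented, then each finite $S\subseteq B$ is contained in a finite set that presents $B$.
\end{lemma}
\begin{proof}
Let $B$ be the quotient of $F(\p)$ by $\phi=\top$, and write $[\psi]$ for the class in $B$ of a formula $\psi$. Take a finite set $\Phi$ of formulae, closed under subformulae, that contains $\bot$, $\top$, $\phi$, the variables $\p$, and a representative of each element of $S$. Put $\Sigma:=\{[\psi]\mid\psi\in\Phi\}$. Given a partial homomorphism $e\colon\Sigma\to H$, let $k\colon F(\p)\to H$ be the homomorphism with $k(p)=e([p])$ for $p\in\p$. By induction on formulae, $k(\psi)=e([\psi])$ for all $\psi\in\Phi$. In particular $k(\phi)=e(1)=1$, so $k$ induces a homomorphism $B\to H$, and this extends $e$.
\end{proof}

\section{Open maps and types}\label{s:open}
Our goal is the following result.

\begin{theorem}[van Gool and Reggio \cite{vGR18}]\label{t:main}
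If $X$ and $Y$ are finitely copresented Esakia spaces, then any continuous p-morphism $f\colon X\to Y$ sends open sets to open sets.
\end{theorem}

Before proving it, we recall from \cite{vGR18} how it yields the algebraic form of uniform interpolation.

\begin{corollary}[Pitts \cite{Pit92}]\label{c:pitts}
Let $h\colon A\to B$ be a homomorphism of finitely presented Heyting algebras. For each $b\in B$ there are $b_R,b_L\in A$ such that, for all $a\in A$,
\[
b\leq h(a)\iff b_R\leq a,\qquad\qquad h(a)\leq b\iff a\leq b_L .
\]
\end{corollary}
\begin{proof}
The dual map $f$ is open, and it is closed by compactness. Hence $f(\w b)$ and $(\dn f(\w b^{\,c}))^c$ are clopen up-sets, say $\w{b_R}$ and $\w{b_L}$. The equivalences hold because $\w{h(a)}=f^{-1}(\w a)$ and $\w a$ is an up-set.
\end{proof}

For the inclusion $F(\p)\to F(\p,v)$, the elements $b_R$ and $b_L$ interpolate uniformly with respect to formulae in $\p$. Craig interpolation for $\IPC$ \cite{Sch62} extends this to all formulae not containing $v$.

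From now on we fix $f\colon X\to Y$ as in Theorem~\ref{t:main}. By \ref{E3} we may assume that $X=X_B$, $Y=X_A$ and $f(x)=h^{-1}(x)$, where $h\colon A\to B$ is a homomorphism of finitely presented algebras. We also fix a finite set $G$ of generators of $A$.

Let $\Sigma\subseteq B$ be a finite set that presents $B$ and contains $h(G)$. The \emph{type} of a point $x\in X$ is $x\cap\Sigma$. The types of the points of $X$ form a finite poset $T$ under inclusion. For $t\in T$, put
\[
X_t:=\{x\in X\mid x\cap\Sigma=t\},\qquad Y_t:=f(X_t).
\]

\begin{proposition}\label{p:clopen}
For every such $\Sigma$ and every $t\in T$, the set $Y_t$ is clopen.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t:main} from Proposition~\ref{p:clopen}]
Let $O\subseteq X$ be open and $x\in O$. By the definition of the topology, there is a finite $S\subseteq B$ such that $O$ contains every $x'$ with $x'\cap S=x\cap S$. Use Lemma~\ref{l:present} to choose $\Sigma\supseteq S\cup h(G)$, and let $t$ be the type of $x$. Then $x\in X_t\subseteq O$, so $Y_t$ is an open neighbourhood of $f(x)$ contained in $f(O)$.
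\end{proof}

\section{Reduction to quasi-models}\label{s:quasi}
Fix $\Sigma$ as above; the letters $s,t$ range over $T$. We study all the sets $Y_t$ at once, through the set
\[
K:=\{(f(x),\,x\cap\Sigma)\mid x\in X\}=\{(y,t)\in Y\times T\mid y\in Y_t\}.
\]
The implications that fail at a type $t$, but whose premise does not yet hold at $t$, are recorded by
\[
I_t:=\{(a,b)\in\Sigma\times\Sigma\mid a\to b\in\Sigma\setminus t\text{ and }a\notin t\}.
\]
Call $M\subseteq Y\times T$ a \emph{quasi-model} if each $(y,t)\in M$ satisfies the following conditions.
\begin{enumerate}[label=(Q\arabic*)]
\item\label{Q1} For all $g\in G$, we have $g\in y$ if, and only if, $h(g)\in t$.
\item\label{Q2} For all $(a,b)\in I_t$, there is $(z,s)\in M$ with $(z,s)\geq(y,t)$, $a\in s$ and $b\notin s$.
\item\label{Q3} For all $z\geq y$, there is $s\supseteq t$ with $(z,s)\in M$.
\end{enumerate}

\begin{lemma}\label{l:truth}
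The set $K$ is a quasi-model, and it contains every quasi-model.
\end{lemma}

We postpone the routine proof to the next section, and turn to the main step.

\begin{proof}[Proof of Proposition~\ref{p:clopen}]
We argue by downward induction in the finite poset $T$. Fix $t$, and assume that $Y_s$ is clopen for all $s\supsetneq t$. Let $C$ be the set of those $y\in Y$ for which $(y,t)$ satisfies \ref{Q1}, and satisfies \ref{Q2} with $M=K$. Explicitly,
\begin{equation}\label{eq:C}
C=\bigcap_{\substack{g\in G\\ h(g)\in t}}\w g\ \ \cap\bigcap_{\substack{g\in G\\ h(g)\notin t}}\w g^{\,c}\ \ \cap\bigcap_{(a,b)\in I_t}\ \bigcup_{\substack{s\supseteq t\\ a\in s,\ b\notin s}}\dn Y_s .
\end{equation}
Each type $s$ occurring here is \emph{strictly} larger than $t$, since $a\in s\setminus t$. By the inductive hypothesis and \ref{E1}, the set $C$ is clopen, and so are
\[
V:=\bigcup_{s\supsetneq t}Y_s\qquad\text{and}\qquad U:=\{y\in C\mid\up y\subseteq C\cup V\}=C\setminus\dn\big((C\cup V)^c\big).
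\]
We show that $Y_t=U$.

As $K$ is a quasi-model, \ref{Q1} and \ref{Q2} give $Y_t\subseteq C$, and \ref{Q3} gives $\up Y_t\subseteq Y_t\cup V\subseteq C\cup V$. Thus $Y_t\subseteq U$.

For the converse, by Lemma~\ref{l:truth} it is enough to check that $M:=K\cup(U\times\{t\})$ is a quasi-model. The elements of $K$ satisfy the three conditions, with witnesses in $K$. If $y\in U$, then $(y,t)$ satisfies \ref{Q1} and \ref{Q2} because $y\in C$. For \ref{Q3}, let $z\geq y$. If $z\in V$, then $(z,s)\in K$ for some $s\supsetneq t$. Otherwise $z\in C$ and $\up z\subseteq\up y\subseteq C\cup V$, so that $z\in U$ and $(z,t)\in M$.
\end{proof}

\section{Proof of Lemma~\ref{l:truth}}\label{s:truth}
The set $K$ satisfies \ref{Q1} because $f(x)=h^{-1}(x)$ and $h(G)\subseteq\Sigma$. It satisfies \ref{Q2} by \ref{E2} and the monotonicity of $f$, and \ref{Q3} because $f$ is a p-morphism.

Now let $M$ be any quasi-model. Its two coordinates give maps
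\begin{align*}
k&\colon A\to\Up(M), & k(a)&:=\{(y,t)\in M\mid a\in y\},\\
e&\colon\Sigma\to\Up(M), & e(b)&:=\{(y,t)\in M\mid b\in t\}.
\end{align*}
By \ref{Q3}, the projection $\pi\colon M\to Y$ is a p-morphism. Since $k(a)=\pi^{-1}(\w a)$, the map $k$ is a homomorphism.

The map $e$ is a partial homomorphism. Indeed, types are traces of prime filters, so $e$ respects $0$, $1$, $\wedge$ and $\vee$. Suppose that $a,b,a\to b\in\Sigma$. Filters are closed under modus ponens, so $e(a\to b)\cap e(a)\subseteq e(b)$, that is, $e(a\to b)\subseteq e(a)\to e(b)$. For the reverse inclusion, let $(y,t)\in M$ with $a\to b\notin t$. We need an element of $e(a)\setminus e(b)$ above $(y,t)$. If $a\notin t$, it is given by \ref{Q2}. If $a\in t$, we take $(y,t)$ itself, since $b\leq a\to b$ forces $b\notin t$.

As $\Sigma$ presents $B$, the map $e$ extends to a homomorphism $\bar e\colon B\to\Up(M)$. By \ref{Q1}, the homomorphisms $\bar e\circ h$ and $k$ agree on $G$, so they are equal. Given $(y,t)\in M$, consider the prime filter
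\[
x:=\{b\in B\mid (y,t)\in\bar e(b)\}.
\]
Then $x\cap\Sigma=t$ because $\bar e$ extends $e$, and $f(x)=h^{-1}(x)=y$ because $\bar e\circ h=k$. Hence $(y,t)\in K$.\qed

\medskip
This completes the proof of Theorem~\ref{t:main}. Note that about $A$ we have used only that it is finitely generated.

\section{Uniform interpolants type-by-type}\label{s:explicit}
The equality $Y_t=U$ can be transcribed into the algebra $A$. Define $\delta_t,\epsilon_t\in A$, by downward recursion on $t\in T$, as
\[
\delta_t:=\bigvee_{\substack{g\in G\\ h(g)\notin t}}g\ \ \vee\bigvee_{(a,b)\in I_t}\ \bigwedge_{\substack{s\supseteq t\\ a\in s,\ b\notin s}}(\epsilon_s\to\delta_s),
\qquad\quad
\epsilon_t:=\Big(\bigwedge_{\substack{g\in G\\ h(g)\in t}}g\Big)\wedge\Big(\delta_t\to\bigvee_{s\supsetneq t}\epsilon_s\Big).
\]
The shape of this recursion is familiar from the de Jongh formulae for the points of the universal model; see \cite{Bez06}.

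\begin{proposition}\label{p:explicit}
For all $t\in T$, we have $Y_t=\w{\epsilon_t}\setminus\w{\delta_t}$ and $\w{\epsilon_t}=\bigcup_{s\supseteq t}Y_s$. Consequently, for $b\in\Sigma$, the elements in Corollary~\ref{c:pitts} are
\[
b_R=\bigvee_{t\ni b}\epsilon_t,\qquad\qquad b_L=\bigwedge_{t\not\ni b}(\epsilon_t\to\delta_t).
\]
\end{proposition}
\begin{proof}
Assume the first two equalities for all $s\supsetneq t$. Let $C$ and $V$ be as in the proof of Proposition~\ref{p:clopen}, and let $P$ be the first of the three intersections in \eqref{eq:C}. Then $V=\bigcup_{s\supsetneq t}\w{\epsilon_s}$, and $\w{\epsilon_s\to\delta_s}=(\dn Y_s)^c$ for $s\supsetneq t$, whence $C=P\setminus\w{\delta_t}$. By \ref{Q1} we have $V\subseteq P$, so $C\cup V=P\cap(\w{\delta_t}^{\,c}\cup V)$, and therefore
\[
\w{\epsilon_t}=\{y\in Y\mid\up y\subseteq C\cup V\}.
\]
It follows that $Y_t=C\cap\w{\epsilon_t}=\w{\epsilon_t}\setminus\w{\delta_t}$. Since $V$ is an up-set, $V\subseteq\w{\epsilon_t}\subseteq C\cup V$, and so $\w{\epsilon_t}=Y_t\cup V$. Finally, $\w{b_R}=\bigcup_{t\ni b}Y_t$ and $\w{b_L}=\bigcap_{t\not\ni b}(\dn Y_t)^c$, which gives the last assertion.
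\end{proof}

For a formula $\phi$ of length $n$ whose variables are $\p,v$, the proof of Lemma~\ref{l:present} lets us take for $\Sigma$ the classes of $\bot$, $\top$ and the subformulae of $\phi$. There are then at most $2^{n+2}$ types, so the two uniform interpolants of $\phi$ can be written with $2^{O(n)}$ distinct subformulae.

\section*{Concluding remarks}
Two features of intuitionistic logic drive the proof. The first is that a failing implication is refuted either on the spot or at a strictly larger type. Thus only \ref{Q3} makes $Y_t$ depend on itself, and transitivity of the order resolves that dependence in one step. The analogous feature is absent in the modal logic $\mathbf{S4}$, where a witness may lie in the same cluster of types, and where uniform interpolation fails \cite{GZ95b}. The second is that every quasi-model $M$ gives an algebra $\Up(M)$ in the variety under consideration, which need not be so for a proper subvariety of Heyting algebras. It is natural to ask for which intermediate and modal logics the notion of quasi-model can be adjusted so that both features survive.

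\end{document}
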